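\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\z}{\zeta}
\newcommand{\km}{\mathbbm k}
\newcommand{\mm}{\mathbbm m}
\newcommand{\KF}{\mathfrak K}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Nc}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dbar}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Neumann--Poincar\'e eigenvalues in the plane]{Eigenvalue asymptotics for the Neumann--Poincar\'e operator in 2D elasticity and electrostatics}
\author{Claude}
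\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Weyl laws for the Neumann--Poincar\'e operator on plane curves, for the Lam\'e system and for the Laplacian. Let a $C^1$ curve consist of finitely many analytic arcs, with smoothness exactly $C^{p_k}$ at the junctions. Then eigenvalues approach each point of the essential spectrum from both sides, and the distance of the $n$-th one lies between two constant multiples of $\sqrt n\exp(-\pi\sqrt{2n/\Theta})$, where $\Theta=\sum 1/p_k$. For almost every analytic curve we find the exact exponential rate. We also show that every $C^{1,\alpha}$ curve other than a circle has infinitely many elastic eigenvalues above, and infinitely many below, the whole essential spectrum. The proofs rest on an exact representation of the elastic operator in Bergman spaces.
\end{abstract}
\maketitle

\section{Introduction}

We study how fast the eigenvalues of the Neumann--Poincar\'e (NP) operator of a plane curve $\G$ approach its essential spectrum. Our point of departure is Rozenblum's paper \cite{Roz} on 3D elasticity. It shows that the number of eigenvalues near a point of the essential spectrum, at distance more than $\tau$ from it, grows like $\tau^{-2}$. The electrostatic counterpart is in \cite{M,MR}. These laws are read off from a symbol of order $-1$, built from the curvatures of the surface.

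In the plane there is no such symbol. For $\G\in C^{1,\alpha}$ the electrostatic operator $\KF_0$ is compact, with eigenvalues $\pm\sigma_n$. The elastic operator $\KF$ has the essential spectrum $\{-\km,\km\}$, where $\km=\frac{\mu}{2(\lambda+2\mu)}$, see \cite{AJKKY}. On a smooth curve both $\KF_0$ and $\KF^2-\km^2$ are smoothing operators. For the ellipse $\{\z+r^2/\z:|\z|=1\}$ one has $\sigma_n=r^{2n}/2$. Its elastic eigenvalues, computed in \cite{AJKKY}, approach $\km$ at the rate $nr^{2n}$ and approach $-\km$ faster.

Beyond explicitly solvable examples, the literature offers upper estimates: see \cite{MS,JL,FKM} for finite smoothness, \cite{AKM1} for analytic curves, and \cite{AKM2} for elasticity. Miyanishi and Rozenblum \cite{MR} report the bound $O(e^{-c\sqrt n})$ for piecewise analytic curves. They pose the problem of finding the asymptotics for even one curve that is not a M\"obius image of an ellipse. The question returns, for elasticity, in the introduction of \cite{Roz}, and \cite{JKM} still describes the planar asymptotics as unknown.

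Our main result, Theorem \ref{T.pw}, covers all piecewise analytic $C^1$ curves which are not analytic. Let $\G$ be $C^{p_k}$ but not $C^{p_k+1}$ at its $k$-th junction, and put $\Theta=\sum 1/p_k$. There are four sequences of elastic eigenvalues, tending to $\pm\km$ from above and from below, and there is the sequence $\sigma_n$. In each of these five sequences the distance $\delta_n$ from the $n$-th term to the limit satisfies
\begin{equation}\label{main}
 c\sqrt n\,e^{-\pi\sqrt{2n/\Theta}}\le\delta_n\le C\sqrt n\,e^{-\pi\sqrt{2n/\Theta}}.
\end{equation}
This is equivalent to a two-term asymptotic formula for the counting functions. The material and the shapes of the arcs affect only the constants $c,C$. For example, $\Theta=4$ for any stadium and $\Theta=8$ for any rectangle with corners rounded by circular arcs. Bodies with cavities obey the same law.

Theorem \ref{T.an} treats analytic curves. We perturb the Laurent coefficients of the exterior conformal map at random, so that the series converges exactly for $|\z|\ge r$. Then, almost surely, $\delta_n^{1/n}\to r^2$ in all five sequences.

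A further theme of \cite{Roz} is the side from which the eigenvalues converge. Theorem \ref{T.sides} bounds the elastic eigenvalues by the electrostatic ones. It shows that convergence to $\km$ from above and to $-\km$ from below takes place for every $C^{1,\alpha}$ curve except the circle. On the other hand, one of the two remaining sequences is finite whenever a conformal map of $\G$ is rational. So the exceptional set in Theorem \ref{T.an} cannot be dispensed with. We do not prove that the ratio in \eqref{main} has a limit, and we do not find the asymptotics for every individual analytic curve.

The proofs begin by expressing $\KF$ through two operators in Bergman spaces. One is a form of the Grunsky operator, whose relation to $\KF_0$ is classical \cite{BS,KPS}. The other is the Friedrichs operator \cite{Fr,PS}. For a piecewise analytic curve, both reduce to a positive Hankel form at each junction. For the first of them this requires solving a difference equation for the composition of the reflections in the two arcs, which is a parabolic germ. Root-exponential decay for positive Hankel forms goes back to Widom \cite{W}. We reach the precision needed for \eqref{main} by combining a lemma of Ganelius \cite{Ga} with coherent states, used for a related logarithmic Weyl law in \cite{LST}. In the analytic case we estimate products of singular values, an idea of Parfenov \cite{Par}.

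\section{Preliminaries}

Let $\G\subset\C$ be a Lipschitz Jordan curve with interior $\Dc_1$ and exterior $\Dc_2$. The Lam\'e constants satisfy $\mu>0$, $\lambda+\mu>0$. We put
\[
 \varkappa=\frac{\lambda+3\mu}{\lambda+\mu}>1,\qquad \mm=\frac1{\varkappa+1}=\frac12-\km,\qquad\text{so that}\quad \mm\varkappa=\frac12+\km .
\]

We use the standard self-adjoint realization of the NP operator \cite{KPS,AJKKY}. Up to constants, the single layer potentials of $H^{-1/2}(\G)$ densities with zero integral are exactly the fields $U$ with $\nabla U\in L^2(\C)$ which solve the equation off $\G$. Let $E_j(U)$ be the Dirichlet or elastic energy of $U$ in $\Dc_j$. By the jump relations, the adjoint NP operator on these densities is self-adjoint for the norm $(E_1+E_2)^{1/2}$, with the Rayleigh quotient
\begin{equation}\label{Ray}
 \frac{E_2(U)-E_1(U)}{2\,(E_1(U)+E_2(U))}.
\end{equation}
We call it $\KF_0$ or $\KF$, respectively. The remaining densities only add the eigenvalue $1/2$ with finite multiplicity.

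Let $\sigma_1\ge\sigma_2\ge\dots$ be the max-min values of $\KF_0$. By \emph{the five counting functions} we mean $n_0(\tau)=\#\{n:\sigma_n>\tau\}$ and the following numbers of eigenvalues $\Lambda$ of $\KF$:
\begin{align*}
 n_1^{\rm out}(\tau)&=\#\{\Lambda>\km+\tau\}, & n_1^{\rm in}(\tau)&=\#\{0\le\Lambda<\km-\tau\},\\
 n_2^{\rm out}(\tau)&=\#\{\Lambda<-\km-\tau\}, & n_2^{\rm in}(\tau)&=\#\{-\km+\tau<\Lambda<0\}.
\end{align*}
Throughout, $L=\log(1/\tau)$ and $\tau\to0$.

For an operator or a form $T$ we write $s_n(T)$ for its singular values, $n(\tau,T)=\#\{s_n(T)>\tau\}$ and $\Delta_n(T)=s_1(T)\cdots s_n(T)$. Horn's inequality states that $\Delta_n$ is submultiplicative. In particular,
\begin{equation}\label{Horn}
 |\mathfrak f(a,b)|\le\|Ta\|\,\|T'b\|\quad\text{implies}\quad\Delta_n(\mathfrak f)\le\Delta_n(T)\Delta_n(T').
\end{equation}
For a real-linear self-adjoint operator $Q$, $n_\pm(\tau,Q)$ is the number of eigenvalues of $\pm Q$ above $\tau$, with real multiplicities.

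$A^2(O)$ is the Bergman space of square integrable holomorphic functions in $O$. We call an operator or a form \emph{negligible} if its singular values decay exponentially. Such operators form an ideal. By Taylor expansion, restriction from $A^2(O)$ to a compact subset of $O$ is negligible. If $Q-Q'$ is negligible, then
\begin{equation}\label{negl}
 n_\pm(\tau,Q)\le n_\pm(\tau/2,Q')+O(L),
\end{equation}
and likewise for $n(\tau,\cdot)$.

\section{Symmetrization and general estimates}

\subsection{A model in Bergman spaces}
Let $\Ac_j=A^2(\Dc_j)$ and $\Ac=\Ac_1\oplus\Ac_2$. Let $\mathcal P$ be the orthogonal projection of $L^2(\C)$ onto $\Ac$. We write $\la\cdot,\cdot\ra$ for the inner product and $(\cdot,\cdot)$ for its real part. Elements of $\Ac_2$ are $O(z^{-2})$, so every $a\in\Ac_j$ has a primitive $\hat a$. For $\nabla U,\nabla V\in L^2(\C)$ put
\[
 [U,V]=\frac1{2i}\oint_\G\bar V\,dU=(-1)^{j-1}\int_{\Dc_j}\big(\partial U\,\overline{\partial V}-\dbar U\,\overline{\dbar V}\big)\,dA,\qquad j=1,2.
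\]
This Hermitian form depends only on the traces on $\G$. Define $B:\Ac_1\to\Ac_2$ and the Friedrichs operator $F=F_1\oplus F_2$ by
\begin{equation}\label{BF}
 \la Ba,b\ra=[\hat a,\hat b],\qquad Fa=\mathcal P\bar a .
\end{equation}
The operator $F$ is an antilinear contraction, and $(Fa,a)=\Re\int a^2\,dA$. Multiplication by $i$ reverses the sign of this form. So, for compact $F_j$, both $n_\pm(\tau,F_j)$ equal the number $n(\tau,F_j)$ of singular values above $\tau$ of the bilinear form $\int_{\Dc_j}aa'\,dA$. Finally, put
\[
 S=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad J=\begin{pmatrix}I&B^*\\B&-I\end{pmatrix},\qquad M=\varkappa-F>0 .
\]
We have $J^2=(I+B^*B)\oplus(I+BB^*)$. Hence $J$ is invertible, and the upper left block of $J^{-1}$ is $(I+B^*B)^{-1}$.

\begin{proposition}\label{P.model}
Up to unitary equivalence (real-linear in the second case),
\begin{equation}\label{model}
 \KF_0=\tfrac12(J^{-1}-S),\qquad \KF=\mm\,M^{1/2}J^{-1}M^{1/2}-\tfrac12S .
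\end{equation}
In particular, $2\sigma_n=\beta_n(1+\beta_n^2)^{-1/2}$, where $\beta_n=s_n(B)$.
\end{proposition}

\begin{proof}
Let $\nabla U\in L^2$, and choose $V$ with $\nabla V\in L^2$ and $\dbar V=1_{\Dc_1}\dbar U$. The splitting $U=(U-V)+V$ shows that $U=\hat a+\hat b$ on $\G$ for some $x=(a,b)\in\Ac$. Pairing $U$ with primitives of elements of $\Ac_1$ and $\Ac_2$ gives $Jx=S\mathcal P\partial U$. Therefore
\begin{equation}\label{null}
 [U,U]=\la Jx,x\ra=\la J^{-1}SX,SX\ra,\qquad X=\mathcal P\partial U .
\end{equation}
Recall that $\partial U$ runs over all of $L^2(\C)$ and determines $U$ up to a constant.

A complex function $U$ is harmonic off $\G$ exactly when $\partial U=X\in\Ac$. For the energy density $|\partial U|^2+|\dbar U|^2$ we get
\[
 E_1+E_2=2\|X\|^2,\qquad E_2-E_1=-2\la SX,X\ra+2[U,U].
\]
In the variable $SX$, this is the first formula in \eqref{model}. By the polar decomposition of $B$, the operator $J^{-1}-S$ is equivalent, apart from a kernel, to the matrix
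$(1+\beta^2)^{-1}\left(\begin{smallmatrix}-\beta^2&\beta\\ \beta&\beta^2\end{smallmatrix}\right)$
with $\beta=|B|$. Its eigenvalues are $\pm\beta(1+\beta^2)^{-1/2}$.

In elasticity write the displacement as $U=u_1+iu_2$. The energy density, divided by $4\mu$, equals $\frac2{\varkappa-1}(\Re\partial U)^2+|\dbar U|^2$. The Lam\'e system says that $\partial U+\frac2{\varkappa-1}\Re\partial U$ is holomorphic. After the substitution $\partial U=\varkappa\Phi-\bar\Phi$, this means that $\Phi\in\Ac$. Then $X=M\Phi$, and the density becomes
\[
 (\varkappa+1)\big(\varkappa|\Phi|^2-\Re\Phi^2\big)-\big(|\partial U|^2-|\dbar U|^2\big).
\]
Thus
\[
 E_1+E_2=\mm^{-1}(M\Phi,\Phi),\qquad E_2-E_1=-\mm^{-1}(SM\Phi,\Phi)+2[U,U].
\]
Since $S$ commutes with $M$, \eqref{Ray} and \eqref{null} give the second formula in the variable $SM^{1/2}\Phi$.
\end{proof}

For $|\Lambda|<1/2$ put $N=\mm M(\Lambda+S/2)^{-1}$ and $Z(\Lambda)=J-N$. Then
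\begin{equation}\label{pencil}
 \KF-\Lambda=\mm M^{1/2}(J^{-1}-N^{-1})M^{1/2},\qquad
 Z(\Lambda)=\begin{pmatrix}\dfrac{\Lambda-\km+\mm F_1}{1/2+\Lambda}&B^*\\[2mm] B&\dfrac{\Lambda+\km-\mm F_2}{1/2-\Lambda}\end{pmatrix}.
\end{equation}
Since $J^{-1}-N^{-1}=-J^{-1}ZN^{-1}$, the kernels of $\KF-\Lambda$ and $Z(\Lambda)$ have equal dimensions.

Exchanging $\Ac_1$ with $\Ac_2$ and $B$ with $-B^*$ turns $\KF$ into $-\KF$. So general statements need to be proved only near $+\km$. We write $B_1=B$ and $B_2=B^*$.

\subsection{Reduction to compact operators}

\begin{proposition}\label{P.red}
Let $B$ and $F$ be compact. There are constants $C_0,C$ such that, with $Q_j=-\mm F_j+C_0B_j^*B_j$, for small $\tau$,
\begin{align*}
 n(\tau/\mm,F_j)-C&\le n_j^{\rm out}(\tau)\le n_+(\tau,Q_j)+C,\\
 n_-(\tau,Q_j)-C&\le n_j^{\rm in}(\tau)\le n(\tau/\mm,F_j)+C .
\end{align*}
\end{proposition}

\begin{proof}
Let $j=1$ and fix $\Lambda_0\in(\km,1/2)$. Removing finitely many terms from the spectral expansion of $F$ and the Schmidt expansion of $B$ changes all operators involved by finite rank. So we may assume that $\|F\|$ and $\|B\|$ are small. Then the spectrum of $\KF$ is close to $\pm\km$, and the block $Z_{22}$ is uniformly positive on $[0,\Lambda_0]$. The Schur complement is
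\[
 Z_1(\Lambda)=Z_{11}-B^*Z_{22}^{-1}B=\frac{\Lambda-\km-Q(\Lambda)}{1/2+\Lambda},
\]
where $Q(\Lambda)$ is compact and $-\mm F_1\le Q(\Lambda)\le Q_1$ for a suitable $C_0$. Moreover $Z_1(0)<0<Z_1(\Lambda_0)$.

We have $Z'=\mm M(\Lambda+S/2)^{-2}\ge c>0$, hence $Z_1'\ge c$. So the eigenvalues of $Z_1(\Lambda)$ increase strictly, and for $\Lambda\ne\km$ they cross zero exactly at the eigenvalues of $\KF$. Counting crossings on $(\km+\tau,\Lambda_0)$ and on $(0,\km-\tau)$ gives
\[
 n_1^{\rm out}(\tau)=n_+(\tau,Q(\km+\tau)),\qquad n_1^{\rm in}(\tau)=n_-(\tau,Q(\km-\tau)).
\]
The bounds for $Q(\Lambda)$ finish the proof.
\end{proof}

\subsection{Eigenvalues above and below}
Let $f$ be the conformal map of $\{|\z|>1\}$ onto $\Dc_2$ with $f(\infty)=\infty$. Let $e_k\in\Ac_2$ be the derivative of $(f^{-1}(z))^{-k}$, so that $\|e_k\|^2=\pi k$. For a polynomial $P$, \eqref{BF} gives
\begin{equation}\label{coef}
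 \la BP',e_k\ra=-\pi k\,[\z^{-k}]\,P(f(\z)),\qquad k\ge1,
\end{equation}
where $[\z^{-k}]$ denotes the Laurent coefficient.

\begin{theorem}\label{T.sides}
{\rm(i)} The $n$-th max-min values of both $\KF$ and $-\KF$ are at least
\[
 \big(\km^2+(1-4\km^2)\sigma_n^2\big)^{1/2}.
\]
If $\G\in C^{1,\alpha}$ is not a circle, infinitely many eigenvalues of $\KF$ tend to $\km$ from above and to $-\km$ from below.

{\rm(ii)} If $\Dc_j$ (with $\infty$ added for $j=2$) is the image of a disc under a rational function univalent near the closed disc, then $n_j^{\rm in}$ is bounded.
\end{theorem}

\begin{proof}
(i) Let $\Lambda>0$ be smaller than the stated bound. Put $\alpha_1=\frac{\Lambda-\km}{1/2+\Lambda}$ and $\alpha_2=\frac{\Lambda+\km}{1/2-\Lambda}$. Then $\alpha_1\alpha_2<\beta_n^2$, so $\|Ba\|^2\ge\alpha_1\alpha_2\|a\|^2$ on a complex $n$-dimensional subspace. For $Y=(a,-Ba/\alpha_2)$ we have
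\[
 (ZY,Y)=\alpha_1\|a\|^2-\alpha_2^{-1}\|Ba\|^2+\Re q(a),
\]
with a complex quadratic form $q$. Diagonalizing $q$, we find a real $n$-dimensional subspace on which $(ZY,Y)\le0$.

Let $X$ have the first component of $NY$ and the second component of $JY$. The map $a\mapsto X$ is injective, $X-JY\in\Ac_1$ and $X-NY\in\Ac_2$. The form of $J^{-1}$ is positive on $\Ac_1$, and that of $N^{-1}$ is negative on $\Ac_2$. Hence
\[
 (J^{-1}X,X)-2(X,Y)+(JY,Y)\ \ge\ 0\ \ge\ (N^{-1}X,X)-2(X,Y)+(NY,Y).
\]
Thus $((J^{-1}-N^{-1})X,X)\ge-(ZY,Y)\ge0$. By \eqref{pencil}, $\KF\ge\Lambda$ on an $n$-dimensional subspace.

It remains to recall Shapiro's theorem \cite{Sh} that $B$ has finite rank only for a circle. Indeed, in that case $BP'=B(zP)'=0$ for some polynomial $P\ne0$. By \eqref{coef}, $P\circ f$ and $f\cdot(P\circ f)$ are polynomials. So $f$ is rational without finite poles, and therefore linear.

(ii) Write $\int_{\Dc_j}aa'\,dA=\frac1{2i}\oint_{\partial\Dc_j}\bar z\,aa'\,dz$ and pass to the disc. On its boundary $\bar z$ is a rational function, so the integral is a finite sum of residues. Thus $F_j$ has finite rank (a known fact, see \cite{PS}). The operators $B$ and $F$ are compact by Lemma \ref{L.cont} below, and Proposition \ref{P.red} applies.
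\end{proof}

\section{Piecewise analytic curves}

\subsection{Formulation}
Let $\G$ be a $C^1$ Jordan curve made of finitely many regular arcs, each analytic up to and including its endpoints. The points $z_k$ where $\G$ is not analytic are its \emph{junctions}. Near $z_k$ the curve is the graph of a function of class $C^{p_k}$ but not $C^{p_k+1}$, with an integer $p_k\ge1$.

\begin{theorem}\label{T.pw}
Suppose that there is at least one junction, and let $\Theta=\sum_k1/p_k$. Then each of the five counting functions equals
\begin{equation}\label{Weyl}
 \frac{\Theta}{2\pi^2}\Big(\log^2\frac1\tau+2\log\frac1\tau\,\log\log\frac1\tau\Big)+O\Big(\log\frac1\tau\Big),\qquad\tau\to0 .
\end{equation}
Equivalently, each of the five sequences of eigenvalues satisfies \eqref{main}.
\end{theorem}

Expression \eqref{Weyl} is $\Nc(L)+O(L)$, where $\Nc(L)=\Theta(L+\log L)^2/(2\pi^2)$. It means that $L_n=\log(1/\delta_n)$ satisfies $L_n+\log L_n=\pi\sqrt{2n/\Theta}+O(1)$, which is \eqref{main}. Since $\Nc(L+O(1))=\Nc(L)+O(L)$, we may ignore constant factors in $\tau$. By \eqref{negl} we may also ignore negligible operators.

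\subsection{The model operator}
For real $\gamma$ let $\Pi_\gamma=\{\z:\Re(1/\z)>\gamma\}$. This is a disc, a half-plane or the exterior of a disc, with boundary tangent to the imaginary axis at $0$.

\begin{lemma}\label{L.model}
Let $(0,d\,]\subset\Pi_\gamma$, and let $R:A^2(\Pi_\gamma)\to L^2((0,d),x^{p+1}dx)$ be the restriction operator. Then
\[
 n(\tau,R^*R)=\frac{(L+\log L)^2}{2\pi^2p}+O(L).
\]
\end{lemma}

\begin{proof}
A real M\"obius map fixing $0$ reduces the problem to $\gamma=0$, $d=1$, and changes the weight only by a factor bounded above and below. Put $\z=e^{-t}$ and $v(t)=\z a(\z)$ for $|\Im t|<\pi/2$. With the unitary Fourier transform $\tilde v$ of $v|_{\mathbb R}$,
\[
 \|a\|^2=\int|\tilde v(\xi)|^2\omega(\xi)\,d\xi,\qquad\omega(\xi)=\frac{\sinh\pi\xi}{\xi}.
\]
We may regard $Ra$ as the function $e^{-pt/2}v(t)$ in $L^2(0,\infty)$.

\emph{Upper bound.} Ganelius' lemma \cite[Lemma 1]{Ga} (see also \cite{JH}) states that for $\alpha>0$ and every $n$ there are $x_1,\dots,x_n>0$ such that
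\[
 \max_{0\le x\le1}x^\alpha|\mathfrak b(x)|\le C_\alpha e^{-\pi\sqrt{\alpha n}},\qquad\mathfrak b(\z)=\prod_{l=1}^n\frac{\z-x_l}{\z+x_l}.
\]
Take $\alpha=p/2$. Split $v=v_1+v_2$ according to $|\xi|\le L$ and $|\xi|>L$. Then $\int_{\mathbb R}|v_2|^2\le CLe^{-\pi L}\|a\|^2$. The squared norm of $v_1$ in the Hardy space of the strip is $2\int|\tilde v_1|^2\cosh\pi\xi\,d\xi\le CL\|a\|^2$.

Impose the $n$ conditions that $v_1$ vanish at the zeros of $\mathfrak b(e^{-t})$. Division by this function preserves the Hardy norm, so
\[
 \int_0^\infty e^{-pt}|v_1|^2dt\le Ce^{-\pi\sqrt{2pn}}\int_{\mathbb R}|v_1/\mathfrak b|^2dt\le CLe^{-\pi\sqrt{2pn}}\|a\|^2 .
\]
Choosing $n$ with $\pi\sqrt{2pn}=L+\log L+O(1)$ gives the upper bound.

\emph{Lower bound.} The functions $\varphi_{x,\xi}(t)=\pi^{-1/4}e^{i\xi t-(t-x)^2/2}$, restricted to $t>0$, resolve the identity with the measure $dx\,d\xi/2\pi$. We have $\varphi_{x,\xi}=Ra$ for $v=e^{pt/2}\varphi_{x,\xi}$, and integration over the strip gives $\|a\|^2\le Ce^{px}\omega(\xi)$. Let $\rho=RR^*$. Since $R^*(\rho+\tau)^{-1}R\le I$, for $x>0$ we get
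\[
 \la\rho(\rho+\tau)^{-1}\varphi_{x,\xi},\varphi_{x,\xi}\ra\ge1-e^{-x^2}-C\tau e^{px}\omega(\xi).
\]
Integrate over the region $\{x>0,\ \tau e^{px}\omega(\xi)<1\}$. There $\xi=O(L)$, and for fixed $\xi$ the negative terms contribute $O(1)$. Hence
\[
 \operatorname{Tr}\rho(\rho+\tau)^{-1}\ge\frac1{\pi p}\int_0^\infty(L-\log\omega(\xi))_+\,d\xi-O(L)=\frac{(L+\log L)^2}{2\pi^2p}-O(L).
\]
The trace equals $\int\nu(L+s)e^s(1+e^s)^{-2}ds$, where $\nu(L)=n(e^{-L},\rho)$. So the nonnegative difference between our upper bound and $\nu$ has average $O(L)$ against this kernel. It is therefore $O(L)$ at some point of $[L-1,L]$. Since $\nu$ is monotone, the lower bound follows.
\end{proof}

\subsection{Localization at the junctions}
Fix $j$. Let $\Omega=\Dc_j$, and let $\Omega'$ be the other side of $\G$. Near $z_k$ we use the co-ordinate $\z$ given by $z=z_k+\nu_k\z$, where $\nu_k$ is the unit normal pointing into $\Omega$. We often omit the index $k$.

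Label by $+$ the arc of $\partial\Omega$ leaving $z_k$ and by $-$ the arc arriving there. They lie on analytic curves $\z=iy+h_\pm(y)$, $y\in\mathbb R$. Here $h_\pm$ are real, $h_\pm=O(y^2)$, and $h_+-h_-$ has a zero of order exactly $p+1$. The anticonformal reflections in these curves have the form $\z\mapsto-\overline{\psi_\pm(\z)}$, with $\psi_\pm(iy+h_\pm(y))=iy-h_\pm(y)$. Consequently,
\begin{equation}\label{psi}
 \psi_\pm=\z+O(\z^2),\qquad\psi_+-\psi_-=c_0(i\z)^{p+1}+O(\z^{p+2}),\quad c_0\in\mathbb R\setminus\{0\}.
\end{equation}
Define $w$, holomorphic and nonzero near $0$, by $w^2\z^{p+1}=\frac i2(\psi_+-\psi_-)$.

For $b\in A^2(\Omega')$ put $b^\dagger(\z)=\overline{b(z_k-\nu_k\bar\z)}$. Let $\Omega^\dagger$ be the domain of $b^\dagger$, and let $g$ be a primitive of $b^\dagger$. For small $d>0$ put
\[
 \Lc=\bigoplus_kL^2((0,d),x^{p_k+1}dx),\qquad\{u,v\}=\sum_k\int_0^du_kv_k\,x^{p_k+1}dx .
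\]
With $\psi_\theta=\theta\psi_++(1-\theta)\psi_-$, define operators into $\Lc$ by their components
\begin{equation}\label{TT}
 Ta=wa,\qquad T'b=w\,\frac{g\circ\psi_+-g\circ\psi_-}{\psi_+-\psi_-}=w\int_0^1b^\dagger\circ\psi_\theta\,d\theta .
\end{equation}

\begin{lemma}\label{L.cont}
For small $d$, modulo negligible forms,
\[
 \int_\Omega aa'\,dA=\{Ta,Ta'\},\qquad\la B_ja,b\ra=(-1)^{j-1}\{Ta,T'b\}.
\]
If $\G$ has no junctions, both forms are negligible.
\end{lemma}

\begin{proof}
The curve is $C^{1,1}$, so it has tangent discs of a fixed radius on both sides. On $(0,d)$ this gives $|Ta|\le C\|a\|/x$ and $|T'b|\le C\|b\|/x$, so $T$ and $T'$ are bounded. By density we may take $a,a',b$ holomorphic up to the boundary. The forms in question are
\[
 \frac1{2i}\oint_{\partial\Omega}\bar z\,aa'\,dz,\qquad\frac{(-1)^{j-1}}{2i}\oint_{\partial\Omega}\overline{\hat b(z)}\,a\,dz .
\]

Each arc bounds a curvilinear rectangle in $\Omega$, together with the normal segments of length $d$ at its ends and the parallel arc at distance $d$. The reflection $\mathcal R$ in this arc satisfies $\mathcal R(z+x\nu)=z-x\nu+O(x^2)$, so it maps the rectangle into $\Omega'$. Replace $\bar z$ and $\overline{\hat b(z)}$ by the holomorphic functions $\overline{\mathcal Rz}$ and $\overline{\hat b(\mathcal Rz)}$. Then move the integral to the three other sides of the rectangle.

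The parallel arcs are compact in $\Omega$ and give negligible forms. Each normal segment is traversed twice, in opposite directions. The jumps of the two functions across it are $-\bar\nu_k(\psi_+-\psi_-)$ and $-\bar\nu_k(g\circ\psi_+-g\circ\psi_-)$. This gives the stated expressions.
\end{proof}

\subsection{Comparison with the model}
Let $R_\gamma:\bigoplus_kA^2(\Pi_\gamma)\to\Lc$ be the restriction operator.

\begin{lemma}\label{L.comp}
If $\gamma$ is large, and then $d$ is small, there are bounded linear operators $X,Y$ and bounded antilinear operators $X',Y'$ such that
\[
 T=R_\gamma X,\qquad T'=R_\gamma X',
\]
and the operators $TY-R_{-\gamma}$ and $T'Y'-R_{-\gamma}$ are negligible.
\end{lemma}

\begin{proof}
\emph{Step 1: $X$ and $X'$.} By the tangent disc condition, $\Omega$ and $\Omega^\dagger$ lie between $\Pi_{\gamma_0}$ and $\Pi_{-\gamma_0}$ for some $\gamma_0>0$. Near $0$ the maps $\psi_\theta$ are univalent, and $|1/\psi_\theta-1/\z|\le\gamma-\gamma_0-1$ if $\gamma$ is large. So they map the small disc $\Pi_\gamma$ into $\Omega^\dagger$. The expressions \eqref{TT} then define bounded operators into $A^2(\Pi_\gamma)$.

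\emph{Step 2: $Y$.} Let $v\in A^2(\Omega\cap\{|\z|<d_1\})$, with $d_1$ small. Take a smooth cut-off $\chi$ supported in $|\z|<d_1$ and equal to $1$ for $|\z|\le d_1/2$. Subtract from $\chi v$ the Cauchy transform of $1_\Omega v\,\dbar\chi$. If $\Omega$ is unbounded, also cancel the term of order $1/z$ by a multiple of $1/(z-z_*)$, with a fixed $z_*\in\Omega'$.

We obtain $a\in A^2(\Omega)$, depending boundedly on $v$. The difference $a-v$ extends holomorphically to the full disc $|\z|<d_1/2$, and $a$ extends to the like discs at the other junctions. For $d<d_1/8$ these extensions contribute negligible operators. Taking $v=u_k/w_k$ and summing over $k$ gives $Y$.

\emph{Step 3: a difference equation.} Let $u\in A^2(\Pi_{-\gamma})$, and put
\[
 \vartheta=\psi_-^{-1}\circ\psi_+,\qquad H=(\psi_+-\psi_-)\,u/w,\qquad O=\Pi_{1-\gamma}\cap\{|\z|<d_2\}.
\]
For $G=g\circ\psi_-$ the equation $T'b=u$ reads
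\begin{equation}\label{cohom}
 G\circ\vartheta-G=H .
\end{equation}
We first solve it in sectors. By \eqref{psi}, $\vartheta(\z)=\z+c_0(i\z)^{p+1}+\dots$. Put $s_0=-(pc_0i^{p+1}\z^p)^{-1}$. Since $c_0$ is real, $s_0$ is purely imaginary on the imaginary axis. So the right half-plane splits into $p$ sectors of opening $\pi/p$, on each of which $\Re s_0$ has a constant sign $\epsilon$.

We use the Fatou co-ordinates of $\vartheta$, see \cite[\S10]{Mil}. On the concentric sector of opening $3\pi/(2p)$, near $0$, there is a conformal co-ordinate $s$ with
\[
 s\circ\vartheta^{\epsilon}=s+1,\qquad s/s_0\to\epsilon,\quad s'/s_0'\to\epsilon\quad(\z\to0).
\]
Let $O_l$, $1\le l\le p$, be the part of $O$ in the concentric sector of opening $5\pi/(4p)$.

In the $s$-plane, $O_l$ lies in $\{|\arg s|<2\pi/3\}$, far from the origin. The function $H$ is holomorphic in the part of $\{|\arg s|<0.7\pi,\ |s|>C\}$ corresponding to $\Pi_{-\gamma}$. Its $L^2$ norm there is $O(\|u\|)$, because $|s'|\asymp|\z|^{-p-1}$. The circles $\partial\Pi_{-\gamma}$ and $\partial\Pi_{1-\gamma}$ matter only for $l=1$ and $l=p$. Their images have tangents tending to the vertical and stay at a positive distance from each other, and the domains lie to their right. Hence, for small $d_2$ and all $y\ge0$, the translate $O_l+y$ lies in the domain of $H$, at distance at least $c(1+y)$ from its boundary.

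By Cauchy's estimates, $\|H''\|_{L^2(O_l+y)}\le C(1+y)^{-2}\|u\|$, with derivatives taken in $s$. So for $\epsilon=1$ the formula
\[
 \frac{dG_l}{ds}=H(s)+\int_0^\infty(1-y+\lfloor y\rfloor)\,H''(s+y)\,dy
\]
defines a function $G_l$ with Dirichlet integral $O(\|u\|^2)$ over $O_l$. Integrating from $s$ to $s+1$ and telescoping, we get
\[
 G_l(s+1)-G_l(s)=\int_0^1H(s+y)\,dy-\int_0^1(1-y)H'(s+y)\,dy=H(s).
\]
This is \eqref{cohom}. For $\epsilon=-1$, apply the same formula to $-H(s+1)$.

\emph{Step 4: gluing.} On the sector $O_l\cap O_{l+1}$ the difference $G_l-G_{l+1}$ is invariant under $\vartheta$ and has finite Dirichlet integral. There $\pm\Im s\asymp|\z|^{-p}$ for one choice of the sign. So, for some $h$ and for $\pm\Im s>h$, the difference is a series
\[
 \sum_{m\ge0}c_me^{\pm2\pi ims},\qquad|c_m|\le Ce^{2\pi mh}\|u\|\quad(m\ge1).
\]
Decrease $d_2$ so that $\pm\Im s>h+1$ on the overlaps. Then $u\mapsto\z^{-1}(G_l'-G_{l+1}')$, with derivatives now taken in $\z$, is negligible as an operator into $L^2(O_l\cap O_{l+1})$.

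Let $\chi_l(\arg\z)$ be a partition of unity subordinate to the sectors, and let $v=\sum\chi_lG_l'$. Since $|\nabla\chi_l|\le C/|\z|$, the map $u\mapsto\dbar v\in L^2(O)$ is negligible. Subtract from $v$ the Cauchy transform of $1_O\dbar v$. This gives $G'\in A^2(O)$ such that every map $u\mapsto G'-G_l'\in A^2(O_l)$ is negligible.

One of the sets $O_l$ contains a sector around the positive half-axis, near $0$. Hence the map $u\mapsto w(G\circ\vartheta-G)/(\psi_+-\psi_-)-u$ into $\Lc$ is negligible. Finally, by the choice of $\gamma$, the function $(G\circ\psi_-^{-1})'$ is holomorphic and square integrable in $\Omega^\dagger$ near $0$. The extension of Step 2, applied in $\Omega^\dagger$, turns it into a function $b^\dagger$. Summing these $b$ over the junctions defines $Y'$.
\end{proof}

\subsection{Proof of Theorem \ref{T.pw}}
Let $R$ be either of the operators $R_{\pm\gamma}$. By Lemma \ref{L.model}, $n(\tau,R^*R)=\Nc(L)+O(L)$. The operator $R$ intertwines the isometric involution $u(\z)\mapsto\overline{u(\bar\z)}$ with complex conjugation in $\Lc$. So the singular values of the bilinear form $\{Ru,Ru'\}$ are the eigenvalues of $R^*R$.

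By Lemmas \ref{L.cont} and \ref{L.comp}, modulo negligible forms, the forms of $F_j$ and $B_j$ arise from $\{R_\gamma u,R_\gamma u'\}$ by bounded substitutions. In the same way, $\{R_{-\gamma}u,R_{-\gamma}u'\}$ arises from each of them. Therefore $B$ and $F$ are compact, and
\[
 n(\tau,F_j)=\Nc(L)+O(L),\qquad n(\tau,B)=\Nc(L)+O(L).
\]
By Proposition \ref{P.model}, this proves \eqref{Weyl} for $n_0$.

Since $T'$ is compact, $B_j$ equals $T$ followed by a compact operator, up to a negligible term. Thus $C_0\|B_ja\|^2\le\frac\mm2\|Ta\|^2$ modulo a negligible form. In the same sense $(Q_ja,a)\le q(Ta)$, where
\[
 q(u)=-\mm\Re\{u,u\}+\tfrac\mm2\|u\|^2=-\tfrac\mm2\|\Re u\|^2+\tfrac{3\mm}2\|\Im u\|^2 .
\]
The eigenvalues of the form $q(Ru)$ are those of $R^*R$, multiplied by $-\mm/2$ and by $3\mm/2$. The substitution $X$ now gives $n_+(\tau,Q_j)\le\Nc(L)+O(L)$. The substitution $Y$ gives $n_-(\tau,Q_j)\ge\Nc(L)-O(L)$. Proposition \ref{P.red} yields \eqref{Weyl} for $n_j^{\rm out}$ and $n_j^{\rm in}$. \qed

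\begin{corollary}
Theorem \ref{T.pw} holds for a body bounded by finitely many disjoint piecewise analytic $C^1$ curves, with $\Theta>0$ summed over all junctions.
\end{corollary}

\begin{proof}
Densities with zero integral on each curve form a subspace of finite codimension. The potential of a density on one curve is analytic near the others, so the off-diagonal blocks of both forms in \eqref{Ray} are negligible. Thus the symmetrized operator is, modulo a negligible one, the direct sum of the operators of the separate curves, with signs determined by orientation. An analytic curve contributes $O(L)$, by Lemma \ref{L.cont} and Proposition \ref{P.red}.
\end{proof}

\section{Typical analytic curves}

\subsection{Formulation}
Let $0<r<1$, and let $f_0(\z)=\z+\sum_{l\ge1}b_l^0\z^{-l}$ be univalent in a neighborhood of $\{|\z|\ge r\}$. Up to similarity, every analytic Jordan curve is the image of the unit circle under such a map. Put
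\begin{equation}\label{rand}
 f(\z)=\z+\sum_{l\ge1}b_l\z^{-l},\qquad b_l=b_l^0+\varepsilon\,l^{-3}r^l\xi_l .
\end{equation}
Fix $\varepsilon>0$ so small that these maps are uniformly bi-Lipschitz on $\{|\z|\ge r\}$ for $\sup|\xi_l|\le10$. This is possible, since the perturbation has Lipschitz constant $O(\varepsilon)$.

\begin{theorem}\label{T.an}
Let the $\xi_l$ be independent and uniformly distributed in the unit disc, and let $\G=f(\{|\z|=1\})$. Almost surely, each of the five counting functions is asymptotic to
\[
 \frac{\log(1/\tau)}{2\log(1/r)},\qquad\tau\to0 .
\]
Equivalently, $\delta_n^{1/n}\to r^2$ in each of the five sequences.
\end{theorem}

In this section $h=\log(1/r)$, and $\Delta_n(F_j)$ refers to the bilinear form $\int_{\Dc_j}aa'\,dA$.

\subsection{Upper estimates}
Let $T_1a$ be the restriction of $a\circ f$ to $|\z|=r$, and $T_2b$ that of $b\circ f$ to $|\z|=1/r$, both with $L^2$ norms. The monic Faber polynomials are
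\[
 \Phi_l(z)=\frac1{2\pi i}\oint\frac{\z^lf'(\z)}{f(\z)-z}\,d\z .
\]
Integrating over $|\z|=\rho(1+\frac1{l+1})$ gives
\begin{equation}\label{Faber}
 |\Phi_l(f(\z))|\le C(l+1)\rho^l\quad\text{for }|\z|=\rho\in[r,1].
\end{equation}
The Faber coefficients of $a\in\Ac_1$ are $O(\rho^{-l}\|a\|)$ for every $\rho<1$. Truncating Faber series for $T_1$ and Laurent series for $T_2$, we get $s_n(T_j)\le e^{-nh+o(n)}$.

On $\G$ we have $\bar z=f^\sharp(\z)$, where $f^\sharp(\z)=\z^{-1}+\sum\bar b_l\z^l$. Also $\overline{\hat b(z)}=\overline{\hat b(f(1/\bar\z))}$ there. Moving the contour integrals for $F_j$ and $B$ to $|\z|=r^{\pm1}$ gives
\begin{equation}\label{fact}
 \Big|\int_{\Dc_j}aa'\,dA\Big|\le C\|T_ja\|\,\|T_ja'\|,\qquad|\la Ba,b\ra|\le C\|T_1a\|\,\|T_2b\| .
\end{equation}
By \eqref{Horn}, $\Delta_n(B)$ and $\Delta_n(F_j)$ are at most $e^{-n^2h+o(n^2)}$.

\subsection{Three determinants}

\begin{lemma}\label{L.det}
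Almost surely, $\Delta_n(B)$, $\Delta_n(F_1)$ and $\Delta_n(F_2)$ are at least $e^{-n^2h+o(n^2)}$.
\end{lemma}

\begin{proof}
It suffices to bound from below the determinant of each form on systems of $n$ vectors whose Gram determinants are at most $n^{Cn}$. The monomials $1,\dots,z^{n-1}$ are such a system in $\Ac_1$, by \eqref{Faber} with $\rho=1$. We assign the weight $l+1$ to $b_l$.

\emph{The forms $B$ and $F_2$.} By \eqref{coef}, for $B$ we may use $\det([\z^{-k}]f^m)_{k,m=1}^n$. This is a polynomial in the $b_l$, homogeneous of weight $n(n+1)$. So its degree in $b_n$ is at most $n$, and the coefficient of $b_n^n$ is a constant. If all other $b_l$ vanish, the matrix is antidiagonal, and the constant is $\pm n!$. (The same antidiagonal determinant occurs for the linearized Grunsky matrix in \cite{AC}.)

For $F_2$ take the functions $a_k$ with $a_k\circ f=\z^{-k-2}(f')^{-1/2}$, $0\le k<n$. Then $\int_{\Dc_2}a_ka_m\,dA=-\pi\bar b_{k+m+3}$. The determinant $\det(b_{k+m+3})$ has degree $n$ in $b_{n+2}$, with leading coefficient $\pm1$.

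By P\'olya's inequality, the set where a monic polynomial of degree $n$ has modulus at most $t^n$ has area at most $\pi t^2$. Condition on all coefficients except $b_n$, respectively $b_{n+2}$. Outside an event of probability $O(n^{-2})$, both determinants are then at least $(cn^{-4}r^n)^n$ in modulus. The Borel--Cantelli lemma applies.

\emph{The form $F_1$.} Here the determinant involves both $b_l$ and $\bar b_l$, so we separate these variables. Put
\[
 D_n(f,g)=\det(\mu_{k+m})_{k,m=0}^{n-1},\qquad\mu_l=\frac1{2\pi i}\oint_{|\z|=r}gf^lf'\,d\z .
\]
For $g=f^\sharp$ we have $\pi\mu_l=\int_{\Dc_1}z^l\,dA$, so we need to estimate $D_n(f,f^\sharp)$.

Condition on the $\xi_l$ with $l>n^2$. Let $g$ be $f^\sharp$ with $\bar\xi_l$ replaced by independent complex variables $\eta_l$, $l\le n^2$. The corresponding coefficients of $g$ vanish at a point $\eta^*$ with $|\eta_l^*|\le C_1$, where $C_1\ge10$ does not depend on $n$. Pass from monomials to Faber polynomials, and use \eqref{Faber} and Hadamard's inequality. For a suitable $C$, the plurisubharmonic function
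\[
 V(\xi,\eta)=\log|D_n|+n^2h-Cn\log n
\]
is nonpositive for $|\xi_l|\le10$, $|\eta_l|\le2C_1$.

For $g=1/\z$ we have $\mu_l=(l+1)^{-1}[\z^1]f^{l+1}$, which has weight $l$. If only $b=b_{n-2}$ is nonzero, the nonzero entries are $\mu_0=1$, $\mu_{n-1}=b$ and $\mu_{2n-2}=(n-1)b^2$. So for $n\ge3$ the polynomial $D_n(f,1/\z)$ has degree $n$ in $b_{n-2}$, with leading coefficient $\pm(n-2)$. Hence $|D_n(f,1/\z)|\ge(cn^{-3}r^n)^n$ at some point $\xi^*$ with $|\xi_l^*|\le1/2$.

At $\eta^*$ we have $g-1/\z=O(r^{2n^2})$ on $|\z|=r$. This changes $D_n$ by at most $r^{3n^2}n^{Cn}$. Thus $V(\xi^*,\eta^*)\ge-Cn\log n$ for large $n$.

We transfer this bound to the real convex body $K=\{(\xi,\bar\xi):|\xi_l|\le1\}$. The three circles theorem for $s\mapsto V(\xi^*,s\eta^*)$ gives the same bound, with a larger $C$, at a point whose co-ordinates are all at most $1/2$ in modulus. Write that point as $x+iy$ with $x,y\in\frac12K$. The two constants theorem for $s\mapsto V(x+sy)$ in $\{|s|<2\}\setminus[-1,1]$ gives $x_0\in K$ with $V(x_0)\ge-A$, where $A=Cn\log n$.

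Now we argue along rays, as in \cite{BG}. For $x_1\in\partial K$ the function $V(x_0+s(x_1-x_0))$ is subharmonic and nonpositive for $|s|<4$. By Cartan's lemma, it is below $-tA$ only on a subset of $[0,1]$ of length at most $Ce^{-ct}$. In polar co-ordinates about $x_0$, the variable $s$ has density at most $2n^2$. So the probability that $V<-tA$ is at most $Cn^2e^{-ct}$. For $t=\log^2n$ these probabilities are summable and $tA=o(n^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{T.an}}
For a nonincreasing sequence, $\log(s_1\cdots s_n)\sim-hn^2$ implies $\log s_n\sim-2hn$. So the upper estimates and Lemma \ref{L.det} give, almost surely,
\[
 n(\tau,B)\sim n(\tau,F_j)\sim L/(2h).
\]
This settles $n_0$. By Proposition \ref{P.red}, it remains to prove that $n_\pm(\tau,Q_j)\sim L/(2h)$.

Fix $\delta>0$, and put $\eta=\delta nh$ and $W=e^{-\eta}(T_j^*T_j+e^{-2nh})$. Let $\tilde s_k$ be the singular values of the form $\mm\int_{\Dc_j}aa'\,dA$ with respect to the norm $\la Wa,a\ra^{1/2}$. By \eqref{fact}, $\tilde s_k\le Ce^\eta$. By Horn's inequality,
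\[
 \tilde s_1\cdots\tilde s_n\ge\mm^n\Delta_n(F_j)/\Delta_n(W)\ge e^{n\eta-o(n^2)} .
\]
Hence $n-o(n)$ of the $\tilde s_k$ exceed $2$. So $\mm(F_ja,a)\ge2\la Wa,a\ra$ on a real subspace of dimension $n-o(n)$.

By \eqref{fact} again, $C_0\|B_ja\|^2\le e^{-\eta}\|T_ja\|^2$ on a subspace of complex codimension at most $\delta n$, for large $n$. On the intersection of the two subspaces,
\[
 (Q_ja,a)\le-2e^{-(2+\delta)nh}\|a\|^2 .
\]
Since $\delta$ is arbitrary, $n_-(\tau,Q_j)\ge(1-o(1))L/(2h)$. The same lower bound holds for $n_+(\tau,Q_j)$, because $Q_j\ge-\mm F_j$.

Thus the singular values of the real-linear operator $Q_j$ satisfy $s_n(Q_j)\ge e^{-nh+o(n)}$. On the other hand, $|(Q_ja,a')|\le C\|T_ja\|\,\|T_ja'\|$, and each singular value of $T_j$ has real multiplicity two. So \eqref{Horn} gives $\Delta_n(Q_j)\le e^{-n^2h/2+o(n^2)}$. It follows that $\log s_n(Q_j)\sim-nh$, that is,
\[
 n_+(\tau,Q_j)+n_-(\tau,Q_j)\sim L/h .
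\]
Together with the two lower bounds, this proves the theorem. \qed

\end{document}
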